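# Certified global optimization in variational quantum algorithms via exclusion and merging of quantum states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a global optimizer for variational quantum algorithms that has a proven stopping rule and uses the same two measurements as dynamic tunneling on quantum states: energies and fidelities. For a circuit of $p$ parametrized blocks and a target error $\varepsilon$, its cost is polynomial in the number of Hilbert–Schmidt balls of radius $O(\varepsilon/p^{1/2+\gamma})$ that cover the ansatz states, for any fixed $\gamma>0$. Known net-based methods require radius $\varepsilon/p$. The exponent $1/2$ is optimal: an optimizer that is correct on every circuit needs $2^{\Omega(p^{2\gamma})}$ runs on a circuit whose states all lie in one ball of radius $\varepsilon/p^{1/2-\gamma}$. We also prove that fidelity measurements give an exponential advantage over all methods that measure only the energy.

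## 1. Introduction

A variational quantum algorithm (VQA) minimizes the expectation value of an observable over the states produced by a parametrized circuit [1, 2]. The minimization is difficult. The landscape can have exponentially many local minima [3], and training is NP-hard both globally [4] and locally [5].

Park, Baek, Lee and Choi [6] proposed to escape local minima by dynamic tunneling [7], with the distance between parameters replaced by the Hilbert–Schmidt distance between states. This is meant to keep the optimizer from revisiting one state through different parameters, a redundancy they call extrinsic degeneracy. Their simulations favor the state distance, but they give no bound on the error or the running time.

Existing guarantees restrict the parametrization or the landscape. Gradient descent has global guarantees for locally surjective ansätze [8]. Sakos et al. [9] obtain a fully polynomial approximation scheme when the total number of parameters is constant. Asch [10] obtains quasi-polynomial sample complexity when the minimizers form a regular submanifold of logarithmic codimension.

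A different approach comes from dynamic programming, where one discards every partial solution that is close to a retained one [11]. It has been applied to matrix product states [12], and Hsu, Lee and Rong [13] used it to plan in time polynomial in the covering number of a reachable set. This is the closest precursor of our method. In a circuit of $p$ blocks the discarding errors add up, so it requires a covering at resolution $\varepsilon/p$.

In this work we show that the correct resolution for unitary circuits is $\varepsilon/\sqrt p$. Besides discarding states, our optimizer merges selected groups of them into mixed states. Unitary gates cannot undo the spread created by a merge, and this bounds the sum of the *squared* merging errors. Mixing is known to reduce coherent errors in gate synthesis [14], and errors add in quadrature in the quantum union bound [15], although the mechanisms there differ from ours.

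Section 2 presents the method, its guarantee and the lower bounds. Section 3 applies it to the transverse-field Ising model, and Section 4 concludes. The appendices prove a geometric lemma and the lower bounds. All results are analytical.

## 2. Global optimization with a distance on quantum states

### 2.1. Setting and the dynamic tunneling method

We consider the ansatz

$$|\psi(\mathbf x)\rangle=U_p(x_p)\cdots U_1(x_1)|0\rangle,\qquad x_j\in[0,2\pi]^q,\tag{1}$$

where $\|U_j(a)-U_j(a')\|_{\rm op}\le L\|a-a'\|_\infty$ and $L\ge1$. Fixed gates are absorbed into the blocks $U_j$, and the number of qubits is arbitrary. Circuits of independent Pauli rotations have $q=L=1$.

Write $\rho(\mathbf x)=|\psi(\mathbf x)\rangle\langle\psi(\mathbf x)|$ and $f(\mathbf x)=\mathrm{Tr}\,O\rho(\mathbf x)$, with $\|O\|_{\rm op}\le1$. Let $f^*$ be the minimum of $f$. Given $0<\varepsilon\le1/4$, we seek an *$\varepsilon$-optimal* point, that is, one with $f(\mathbf x)\le f^*+\varepsilon$.

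The optimizer knows $p$, $q$ and $L$, and it accesses the circuit through single shots of two kinds:

- An *energy run* measures $O$ on $\rho(\mathbf x)$.
- A *fidelity run* returns a bit with mean $\mathrm{Tr}\,\rho(\mathbf x)\rho(\mathbf y)$.

For operators, $\|\cdot\|$ denotes the Hilbert–Schmidt norm. The trace norm of a difference of two pure states is $\sqrt2$ times this norm, so

$$|f(\mathbf x)-f(\mathbf y)|\le\sqrt2\,\|\rho(\mathbf x)-\rho(\mathbf y)\|.\tag{2}$$

Let $\mathcal N(\delta)$ be the least number of Hilbert–Schmidt balls of radius $\delta$ that cover all the states $\rho(\mathbf x)$. It depends only on the set of states, so extrinsic degeneracy does not affect it.

The tunneling flow of [6] from a local minimum $\bar{\mathbf x}$ is

$$\dot{\mathbf x}=-\Big(\|\rho(\mathbf x)-\rho(\bar{\mathbf x})\|^{-2\lambda}+k\max\{f(\mathbf x)-f(\bar{\mathbf x}),0\}\Big)\nabla f .$$

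The prefactor is positive, so $f$ never increases along an exact trajectory. Barriers are crossed only through the finite step size, and a failure to tunnel does not certify a global minimum. We therefore retain the idea of excluding states that have already been found, but implement it as a sweep through the circuit.

### 2.2. Exclusion and merging of quantum states

Our main result is the following.

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Choose $\kappa\ge2$ and $0<\xi<1/2$, and put*

$$\delta=\frac{c\,\varepsilon}{\kappa\sqrt p},\qquad d=1+\frac{\log\mathcal N(\delta)}{\log\kappa}.$$

*The algorithm below is given no information about $\mathcal N$. With probability at least $1-\xi$, it stops and returns an $\varepsilon$-optimal point after*

$$(\kappa p)^{O(d)}\,(\kappa pL/\varepsilon)^{O(q)}\,\mathrm{polylog}(1/\xi)\tag{3}$$

*runs and classical arithmetic operations. The constants in the exponents are absolute.*

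For $\kappa=2p^\gamma$ with $0<\gamma\le1$ and constant $\xi$, the cost is

$$\mathcal N\!\left(\frac{c\,\varepsilon}{2p^{1/2+\gamma}}\right)^{O(1/\gamma)}(pL/\varepsilon)^{O(q)}.\tag{4}$$

In particular, for fixed $q$ and polynomial $L$, any ansatz with polynomial covering numbers can be optimized in polynomial time, however many parameters it has. The constant-parameter setting of [9], with error measured in units of $\|O\|_{\rm op}$, is the case $p=1$.

The algorithm relies on the following lemma, proved in Appendix A. It extracts from a large set of points a subset that is spread over many directions.

**Lemma 1.** *There are absolute constants $C\ge15$ and $D_0$ with the following property. Let $D\ge D_0$, $K\ge1$ and $R_0\ge\eta>0$. Let $P$ be a set of at least $4K(R_0/\eta)^D$ points of a Euclidean space, pairwise at least $64\eta$ apart, inside a given ball of radius $R_0$. A randomized procedure returns a subset $A\subseteq P$ with $|A|\ge2K$ and a positive integer multiple $r\le R_0/4$ of $\eta$. Its time is polynomial in the input size, $e^D$ and $\log(1/\xi)$.*

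*With probability at least $1-\xi$, the output has this property. Move each point of $A$ by at most $\eta/\sqrt D$ in any way, and let $y$ be the deviation of a uniformly chosen moved point from the centroid of the moved points. Then*

$$r\le\|y\|\le Cr,\qquad \mathbb E\,e^{\langle v,y\rangle}\le e^{Cr^2\|v\|^2/D}\quad\text{for all }v.\tag{5}$$

Set

$$c=\frac1{6(34+3C)},\qquad \eta=\frac{\delta}{\sqrt p},\qquad b_{\max}=2\kappa^2\delta^2=\frac{2c^2\varepsilon^2}{p}.$$

Take a grid of $K=\lceil2\pi L/\eta\rceil^q$ points within $\eta/2L$ of every point of $[0,2\pi]^q$. Rounding one block to the grid moves a pure state by at most $\eta$.

Let $\rho_j(\mathbf x)$ be the state after $j$ blocks. An *entry* at level $j$ is a probability distribution $\nu$ on grid values of $(x_1,\dots,x_j)$, together with a *label* $b$. Its density operator is $\rho_\nu=\mathbb E_\nu\,\rho_j(\mathbf x)$. Each entry is stored through pointers to the entries from which it was formed, so it is easy to sample.

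An *attempt* with integer parameter $D$ starts from the list $S_0$, which contains only the empty parameter sequence, with label $\delta^2$. For $j=1,\dots,p$ it performs four steps.

1. **Extend.** Append each of the $K$ grid values to each entry of $S_{j-1}$, keeping the label.

2. **Measure.** Use fidelity runs to represent these entries by Euclidean points, each within $\eta/\sqrt D$ of an isometric copy of its $\rho_\nu$. Steps 3 and 4 use these points.

3. **Exclude.** For each label, keep a maximal set of entries at mutual distances at least $64\eta$, and discard the others.

4. **Merge.** For each label $b$, put $R_0=(2C+4)\sqrt b$. Choose a maximal set of survivors at mutual distances greater than $R_0$. These are the cluster centers, and every survivor with label $b$ is assigned to a center within distance $R_0$. While a cluster contains at least $4K(R_0/\eta)^D$ entries, apply Lemma 1 to it, remove $A$, and form the uniform mixture of the entries of $A$, with label $b+r^2$. The new mixtures and the remaining survivors make up $S_j$.

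The attempt is abandoned if a label has more than $\kappa^D$ clusters, or if a new label exceeds $b_{\max}$. We try $D=D_0,D_0+1,\dots$ until an attempt is completed. We then sample a logarithmic number of parameter vectors from each entry of $S_p$, estimate their energies to within $\varepsilon/4$, and return the best.

It remains to specify step 2. Suppose there are $M$ entries, and put $\zeta=\eta/\sqrt D$. The Gram element $G_{\nu\nu'}=\mathrm{Tr}\,\rho_\nu\rho_{\nu'}$ is the mean of a fidelity run on independent samples from $\nu$ and $\nu'$, with all later parameters set to zero. Estimate every element to within $\zeta^2/M^{3/2}$, and project the result onto the positive semidefinite matrices to obtain $\hat G$. The Powers–Størmer inequality [16] gives

$$\|\hat G^{1/2}-G^{1/2}\|^2\le\|\hat G-G\|_1\le\zeta^2 .$$

The columns of $G^{1/2}$ are an isometric copy of the $\rho_\nu$, so the columns of $\hat G^{1/2}$ are the required points.

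### 2.3. Convergence and cost

We now prove Theorem 1. Allot a total failure probability $\xi2^{-D}$ to attempt $D$, including its final sampling. By Hoeffding's inequality and Lemma 1, this costs only logarithmic factors and powers of $D$. We assume from now on that all estimates and all calls to Lemma 1 succeed.

**Variance of an entry.** Every entry satisfies

$$\mathbb E_\nu\|\rho_j(\mathbf x)-\rho_\nu\|^2\le C^2(b-\delta^2).\tag{6}$$

This holds at level $0$ and is preserved by unitary gates. A merge adds $\mathbb E\|y\|^2\le C^2r^2$ to the average variance of its constituents, while the label increases by $r^2$.

**A completed attempt is correct.** Let $\mathbf x^*$ be a global minimizer. We follow one entry through the levels. In step 1, append the grid value nearest to $x_j^*$. If the result is discarded, pass to a survivor with the same label within estimated distance $64\eta$. If that survivor is merged, pass to the mixture.

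Let $r_j$ be the scale of this merge, with $r_j=0$ if there is none. The three steps increase $\|\rho_\nu-\rho_j(\mathbf x^*)\|$ by at most $\eta$, $66\eta$ and $Cr_j$, respectively.

The final label is $\delta^2+\sum_jr_j^2\le b_{\max}$. The Cauchy–Schwarz inequality therefore gives

$$\|\rho_\nu-\rho(\mathbf x^*)\|\le67p\eta+C\sqrt{p\,b_{\max}}\le(34+\sqrt2\,C)\,c\varepsilon .$$

Combining this with (6) and (2), we obtain

$$\mathbb E_\nu f-f^*\le\sqrt2\,(34+3C)\,c\varepsilon\le\varepsilon/4 .$$

By Markov's inequality, a sample from $\nu$ is $\varepsilon/2$-optimal with probability at least $1/2$. The returned point is therefore $\varepsilon$-optimal. This argument makes no assumption on $\mathcal N$, so completing an attempt is a valid stopping rule.

**Merging spreads an entry irreversibly.** Put $\alpha=1/[4C(1+C^2)]$. We claim that every entry that is formed satisfies, for every Hermitian $Y$,

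$$\mathbb E_\nu\exp\!\Big(-\frac{\alpha D}{\delta^2}\|\rho_j(\mathbf x)-Y\|^2\Big)\le\Big(\frac{\delta^2}{b}\Big)^{\alpha D}\exp\!\Big(-\frac{\alpha D}{b}\|\rho_\nu-Y\|^2\Big).\tag{7}$$

At level $0$ this is an equality. It is preserved in step 1, because conjugation by a unitary is an invertible linear isometry of the Hermitian operators.

Consider a merge of entries with label $b$. Let $\bar\rho$ be the density operator of the mixture, and put

$$w=Y-\bar\rho,\qquad \beta=\alpha D/b,\qquad s=r^2/b .$$

Since $r\le R_0/4$, we have $s\le C^2$. Averaging (7) over the constituents bounds the left side for the mixture by $(\delta^2/b)^{\alpha D}\,\mathbb E\,e^{-\beta\|y-w\|^2}$. By (5),

$$\mathbb E\,e^{-\beta\|y-w\|^2}\le e^{-\beta r^2-\beta\|w\|^2}\,\mathbb E\,e^{2\beta\langle w,y\rangle}\le e^{-\alpha Ds}\,e^{-(1-4\alpha Cs)\beta\|w\|^2}.$$

Now $e^{-s}\le1/(1+s)$, and our choice of $\alpha$ gives $1-4\alpha Cs\ge1/(1+s)$. This proves (7) with the new label $b(1+s)=b+r^2$.

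**An attempt is completed once $\alpha D\ge d$.** Write $\mathcal N=\mathcal N(\delta)$. Fixing the later parameters embeds the level-$j$ states isometrically in the final states. Hence the level-$j$ states are also covered by $\mathcal N$ balls of radius $\delta$.

For any entry, one of these balls has $\nu$-probability at least $1/\mathcal N$. Taking its center as $Y$ in (7) yields

$$e^{-\alpha D}/\mathcal N\le(\delta^2/b)^{\alpha D}.$$

Thus

$$b\le e\,\mathcal N^{1/(\alpha D)}\delta^2\le e\kappa\delta^2\le b_{\max},$$

and no label exceeds the limit.

By (6), each $\rho_\nu$ lies within $C\sqrt b$ of a level-$j$ state. Since $\eta\le\delta\le\sqrt b$, its measured position lies within $(C+2)\sqrt b=R_0/2$ of the center of a covering ball. Two cluster centers cannot share such a ball. Each label therefore has at most $\mathcal N\le\kappa^D$ clusters, and the attempt is not abandoned.

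**Cost of an attempt.** Labels lie in $\delta^2+\eta^2\mathbb Z_{\ge0}$, so there are at most $b_{\max}/\eta^2=2\kappa^2p$ of them. Also, $R_0/\eta\le(2C+4)\kappa\sqrt{2p}$. The survivors left unmerged at any level therefore number at most $K(\kappa p)^{O(D)}$.

Each mixture consumes at least $2K$ of the $K|S_{j-1}|$ extended entries, so

$$|S_j|\le K(\kappa p)^{O(D)}+\tfrac12|S_{j-1}| .$$

It follows that $|S_j|\le K(\kappa p)^{O(D)}$ for all $j$. Every step costs a polynomial in this size, $p$, $1/\eta$, $e^D$ and $\log(1/\xi)$. Summing over $D\le\max\{D_0,\lceil d/\alpha\rceil\}$ gives (3). ∎

### 2.4. Optimality of the method

Call an optimizer *reliable* if it returns an $\varepsilon$-optimal point with probability at least $2/3$ on every instance of the form (1). We say that it *needs $T$ runs* on an instance if it makes more than $T$ runs with probability at least $1/2$.

**Theorem 2.** *The following hold with $q=1$.*

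*(a) Let $20\varepsilon/\sqrt p\le\delta\le\varepsilon$. There is an instance with $L=1$ and $\mathcal N(\delta)=1$ on which every reliable optimizer needs $\Omega(2^{p\delta^2/(18\varepsilon^2)})$ runs.*

*(b) Let $0<\delta<1/2$. For every $p$ there is an ansatz with $L=O(p/\delta)$ and $\mathcal N(\delta)\ge L^p$ on which every reliable optimizer needs $\Omega(\mathcal N(\delta)^{1/2})$ runs for some observable.*

*(c) There is a family of instances with $L=1$ on which the algorithm of Theorem 1 costs $(p/\varepsilon)^{O(1)}$. Every reliable optimizer that uses only energy runs needs $\Omega(e^{p/8})$ runs on some member of this family.*

The proof is in Appendix B. Taking $\delta=\varepsilon/p^{1/2-\gamma}$ in (a) gives a lower bound of $2^{\Omega(p^{2\gamma})}$. Together with (4), this shows that the threshold exponent is exactly $1/2$. Part (b) shows that a power of the covering number is unavoidable.

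Part (c) proves the advantage of the state distance that was observed numerically in [6]. Its lower bound covers conventional dynamic tunneling, and every other method that obtains values and gradients from energy samples.

The gain over a net at resolution $\varepsilon/p$ can also be exponential. Appendix B gives circuits with $\mathcal N(\delta)=1$ but $\mathcal N(\delta/4)\ge2^p$. For $\delta$ as in (4) and fixed $\gamma<1/2$, our cost on these circuits is polynomial, whereas $\mathcal N(\varepsilon/p)\ge2^p$ for large $p$.

## 3. Case study: transverse-field Ising model

Consider a ring with an even number $n$ of spins and

$$H=J\sum_i\sigma^z_i\sigma^z_{i+1}+B\sum_i\sigma^x_i,\qquad O=\frac{H}{n(J+B)},\qquad J,B>0 .$$

The Hamiltonian variational ansatz starts from $|-\rangle^{\otimes n}$ and alternates evolutions under the two sums, with $p$ independent angles. Thus $q=1$ and $L=n$.

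After a Jordan–Wigner transformation, every ansatz state is a product of $n/2$ two-level states, one for each momentum pair [17]. Covering each Bloch sphere at resolution $\delta/n$ gives

$$\mathcal N(\delta)\le\big(O(n/\delta)\big)^n$$

at every depth. With $\kappa=np/\varepsilon$, Theorem 1 finds a certified $\varepsilon$-optimal point at cost $(np/\varepsilon)^{O(n)}$. For a fixed ring this is polynomial in the depth, whereas the cost of grid search or Fourier interpolation over the parameters is exponential in the depth.

The bound is stable under unknown coherent errors, which in general destroy the free-fermion structure. Suppose that the implemented gates still have the form (1) with $L=O(n)$. Suppose also that each implemented state lies within $c\varepsilon/(4p^{1/2+\gamma})$ of the ideal one. The covering number in (4) then obeys the same bound, so the implemented circuit can be optimized at cost $(np/\varepsilon)^{O(n/\gamma)}$. Exclusion alone would give such a guarantee only for deviations of order $\varepsilon/p$.

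The two-layer circuit on an open chain simulated in [6] behaves differently. Its state manifold has dimension proportional to $n$, so Theorem 1 gives a cost exponential in $n$. For that circuit, locality already suffices. Each term of $H$ has a backward light cone of at most ten sites and depends on at most twenty angles. One can tabulate each term on a grid of spacing $O(\varepsilon)$ and minimize the sum along the chain in time polynomial in $n$ and $1/\varepsilon$. This is standard dynamic programming, as in [12], and we claim no novelty for it.

## 4. Conclusion and outlook

We have shown that energies and Hilbert–Schmidt distances suffice for global optimization with a valid stopping rule. The cost is controlled by the number of distinct ansatz states at resolution close to $\varepsilon/\sqrt p$, and no reliable optimizer can work with a polynomially coarser resolution. Without fidelity measurements, the same task can take exponentially many runs.

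The guarantee assumes unitary gates, a pure input state, and that each parameter occurs in a single block. It is exponential for ansätze with exponentially many distinguishable states, as Theorem 2(b) requires in the worst case. The absolute constants in our exponents are large, and we make no claim about practical running times.

Two questions remain open. At the endpoint $\kappa=2$, our cost is $(2p)^{O(1+\log\mathcal N)}(pL/\varepsilon)^{O(q)}$, and we do not know whether it can be made polynomial in $\mathcal N$. Also, Theorem 2(a) concerns optimizers that must be correct on all circuits. An optimizer that is promised a small covering number in advance might manage with a coarser resolution.

## Appendix A. Proof of Lemma 1

We search for a ball of nearly maximal $D$-dimensional density, in the spirit of Frostman's lemma. Take $D_0=2^{14}$, and write $m(A')$ for the centroid of a set $A'$.

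**The procedure.** Maintain a set $Q$ inside a ball with center $z$ and radius $R$, starting from $P$ and the given ball. To *test* a ball $\mathcal B$ of radius $R'\in[R/2,R]$ is to check whether

$$\frac{|Q\cap\mathcal B|}{R'^D}\ge\frac{2|Q|}{R^D}.$$

If the test succeeds, replace $Q$ by $Q\cap\mathcal B$, replace the current ball by $\mathcal B$, and begin a new round. Each round makes the following tests.

1. Test the ball with center $z$ and radius $R/2$.

2. Draw $\lceil e^D\ln(|P|/\xi)\rceil$ standard Gaussian vectors $g$. For each $g$ and each $a\le|Q|$, take the $a$ points $x\in Q$ with the largest $\langle g,x\rangle$. If their centroid differs from $z$, let $w$ be the unit vector from $z$ toward it. Test the balls with center $z+uw$ and radius $\sqrt{R^2-u^2}$, for $u=R/2$ and for all values $u=\langle x-z,w\rangle\in[0,R/2]$ with $x\in Q$.

The procedure stops after a round in which no test succeeds.

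The density never decreases, so $|Q|\ge4K(R/\eta)^D$. Whenever $R\ge\eta$, the set $Q$ thus has at least two points, and their separation forces $R\ge32\eta$. A replacement at most halves $R$. By induction, $R\ge32\eta$ and $|Q|\ge4K$ throughout.

Each replacement reduces $R^D$ by a factor of at least two. There are therefore at most $1+\log_2|P|\le|P|$ rounds, which proves the time bound.

**Tested directions.** Suppose all tests along a direction $w$ fail. The cap $\{x\in Q:\langle x-z,w\rangle\ge u\}$ lies in the ball with center $z+uw$ and radius $\sqrt{R^2-u^2}$. For $0\le u\le R/2$, the cap is the same as the cap at the next tested value of $u$. It therefore contains a fraction at most $2(1-u^2/R^2)^{D/2}$ of $Q$.

For $R/2<u\le R$ we apply this bound at $u/2$, and for $u>R$ the cap is empty. Hence the fraction is at most $2e^{-Du^2/8R^2}$ for all $u\ge0$. Any subset $A'\subseteq Q$ of size $e^{-t}|Q|$ then satisfies

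$$\langle m(A')-z,w\rangle\le\int_0^\infty\min\{1,\,2e^{t-Du^2/8R^2}\}\,du\le6R\sqrt{\frac{1+t}{D}}.\tag{A.1}$$

**All directions.** We claim that, with probability at least $1-\xi$, the final set satisfies

$$\|m(A')-z\|\le12R\sqrt{\frac{1+t}{D}}\qquad\text{for all }A'\subseteq Q\text{ with }|A'|=e^{-t}|Q|.\tag{A.2}$$

Suppose that (A.2) fails at the start of a round for some size $a=e^{-t}|Q|$. Let $s$ be the largest value of its left side among subsets of this size, and define

$$h(g)=\max_{|A'|=a}\langle g,m(A')-z\rangle .$$

Almost everywhere, $\nabla h(g)=m(A')-z$, where $A'$ is the set of $a$ points selected by $g$. In particular, $\|\nabla h\|\le s$.

Jensen's inequality gives, for every $\tau>0$,

$$e^{\tau h(g)}\le\frac{e^t}{|Q|}\sum_{x\in Q}e^{\tau\langle g,x-z\rangle}.$$

Hence $\tau\,\mathbb Eh\le t+\tau^2R^2/2$, and optimizing over $\tau$ gives $\mathbb Eh\le R\sqrt{2t}$.

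Now take $\tau=\sqrt D/s$. Since $s>12R\sqrt{(1+t)/D}$, we have $\tau\,\mathbb Eh\le D/8$. Since $h$ dominates a linear function with gradient of norm $s$, we also have $\mathbb E\,e^{\tau h}\ge e^{D/2}$.

The Maurey–Pisier inequality [18] states that a Lipschitz function $h$ of a standard Gaussian vector satisfies

$$\mathbb E\,e^{\tau(h-\mathbb Eh)}\le\mathbb E\,e^{\pi^2\tau^2\|\nabla h\|^2/8}.$$

Writing $\omega=\Pr(\|\nabla h\|\ge s/2)$, we obtain

$$e^{3D/8}\le e^{\pi^2D/32}+\omega\,e^{\pi^2D/8}.$$

For $D\ge11$ this implies $\omega\ge e^{-D}$.

So, except with probability $\xi/|P|$, some sampled $g$ selects a set with $\|m(A')-z\|\ge s/2$. This set violates (A.1) along its own direction, so some test succeeds and the round is not the last. A union bound over the rounds proves the claim.

**The output.** Return

$$A=\{x\in Q:\|x-z\|>R/2\},\qquad r=\eta\lfloor R/4\eta\rfloor\in[R/5,R/4].$$

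The first test failed, so $|A|\ge(1-2^{1-D})|Q|\ge|Q|/2\ge2K$.

Move each point by at most $\eta/\sqrt D\le R/(32\sqrt D)$. By (A.2), the new centroid lies within $16R/\sqrt D\le R/8$ of $z$. It follows that $R/4\le\|y\|\le3R$, and hence $r\le\|y\|\le15r$.

Finally, let $w$ be any unit vector, and let $u>0$. Suppose that the points with $\langle y,w\rangle\ge u$ number $e^{-t}|Q|$. Applying (A.2) to them gives $u\le29R\sqrt{(1+t)/D}$. Therefore

$$\Pr(\langle y,w\rangle\ge u)\le2e\cdot\exp\!\big(-Du^2/841R^2\big),$$

and the same holds for $-w$. A centered variable $Z$ with tails $O(e^{-u^2/\sigma^2})$ satisfies $\mathbb E\,e^{\tau Z}\le e^{O(\sigma^2\tau^2)}$ [19, Proposition 2.5.2]. Since $R\le5r$, this proves (5) with an absolute constant $C$. ∎

## Appendix B. Proof of Theorem 2

We use the hybrid method of [20] and a coupling argument of the kind used for energy samples in [21]. Suppose that a reference instance and a family of instances, indexed by a uniformly random $s$, have two properties.

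1. For any fixed run, the total variation distance between its outcomes on instance $s$ and on the reference has average at most $\theta$.
2. Any fixed $\mathbf x$ is $\varepsilon$-optimal for at most a fraction $\theta$ of the indices $s$.

Couple the executions of an optimizer on instance $s$ and on the reference. The reference execution is independent of $s$. Hence the first $T$ outcomes differ with probability at most $T\theta$, and the reference output is $\varepsilon$-optimal for $s$ with probability at most $\theta$.

A reliable optimizer therefore makes more than $T$ runs with probability at least $2/3-(T+1)\theta$. This holds both on the reference and on average over $s$. So it needs $\lfloor1/(6\theta)\rfloor-1$ runs on the reference and on some member of the family.

**Part (a).** Put

$$\varphi=2\varepsilon,\qquad k=\lceil8\varepsilon^2/\delta^2\rceil,\qquad m=\lfloor p/k\rfloor\ge\frac{p\delta^2}{9\varepsilon^2}-1 .$$

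Use an orthonormal basis consisting of $|0\rangle$ and the vectors $|t,z\rangle$, with $1\le t\le k+1$ and $z\in\{0,1\}^m$. The circuit has $k$ rounds, padded with identity blocks. Round $t$ performs three operations.

1. Rotate by the angle $\varphi/k$ in the plane of $|0\rangle$ and $|t,0^m\rangle$.
2. Apply $e^{-ix_{t,i}\Pi_{t,i}}$ for $i=1,\dots,m$. Here $\Pi_{t,i}$ projects onto sector $t$ with the $i$th qubit in the state $|-\rangle$. At $x_{t,i}=\pi$, this gate flips that qubit within sector $t$.
3. Apply a fixed gate $V_t$. In the reference instance it is the identity. In instance $s\in\{0,1\}^m$ it exchanges $|t,s\rangle$ and $|t+1,0^m\rangle$.

Take $O=-|0\rangle\langle u|-|u\rangle\langle0|$, where $|u\rangle=|k+1,0^m\rangle$.

In the reference instance, the amplitude of $|0\rangle$ is $\cos^k(\varphi/k)$ for every $\mathbf x$. Thus

$$\big\|\rho(\mathbf x)-|0\rangle\langle0|\big\|^2=2\big(1-\cos^{2k}(\varphi/k)\big)\le2\varphi^2/k\le\delta^2,$$

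so $\mathcal N(\delta)=1$.

In instance $s$, the choice $x_{t,i}=\pi s_i$ makes the $k$ rotations add coherently. It produces $\cos\varphi\,|0\rangle+\sin\varphi\,|u\rangle$, so $f_s^*\le-\sin4\varepsilon\le-3\varepsilon$.

Let $\Delta_s(\mathbf x)$ be the distance between the final state vectors of instance $s$ and of the reference. Let $\chi_t$ be the reference state just before $V_t$. It has no component in sector $t+1$, and its component in sector $t$ has norm at most $\varphi/k$. Replacing the gates $V_t$ one at a time gives

$$\mathbb E_s\,\Delta_s(\mathbf x)\le\sqrt2\sum_{t=1}^k\mathbb E_s|\langle t,s|\chi_t\rangle|\le\sqrt2\,\varphi\,2^{-m/2}\le3\varepsilon\,2^{-m/2}.$$

A run involves at most two ansatz states, so the first property holds with $\theta=3\cdot2^{-m/2}$.

The reference state is orthogonal to $|u\rangle$, so $f_s(\mathbf x)\ge-2\Delta_s(\mathbf x)$. An $\varepsilon$-optimal point must therefore have $\Delta_s(\mathbf x)\ge\varepsilon$. Markov's inequality gives the second property with the same $\theta$. This proves (a).

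For the example in Section 2.4, take the reference circuit with $k=1$, $m=p$ and $\varphi=\delta/\sqrt2$. It has $\mathcal N(\delta)=1$. Its $2^p$ states with $\mathbf x\in\{0,\pi\}^p$ are at mutual distances at least $\sqrt2\sin\varphi>\delta/2$, so $\mathcal N(\delta/4)\ge2^p$.

**Part (b).** Take $p$ registers with $L$ levels each, all in uniform superposition. Let $U_j(a)$ multiply level $l$ of register $j$ by $e^{-ila}$, for $0\le l<L$. The states $|\phi_s\rangle=|\psi(2\pi s/L)\rangle$, with $s\in\mathbb Z_L^p$, form an orthonormal basis.

Choose $O=-|\phi_s\rangle\langle\phi_s|$, with reference $O=0$. Fidelity runs do not depend on $s$, and $\sum_s|f_s(\mathbf x)|=1$. Both properties therefore hold with $\theta=L^{-p}$.

A parameter grid gives $\mathcal N(\delta)\le(O(pL/\delta))^p$, which is at most $L^{2p}$ when $L$ is a sufficiently large multiple of $p/\delta$. The orthonormal states give $\mathcal N(\delta)\ge L^p$. This proves (b).

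**Part (c).** For $s\in\{\pm1\}^p$, take $p$ qubits and

$$U_j(a)=R_y\big(s_j(a-\pi)/p\big)^{\otimes p},\qquad O=-|1\cdots1\rangle\langle1\cdots1| .$$

The state depends only on $\Theta=\sum_js_j(x_j-\pi)/p\in[-\pi,\pi]$. The cost function is $f_s=-\sin^{2p}(\Theta/2)$, with minimum $-1$.

For fixed $\mathbf x$, Hoeffding's inequality gives $\Pr_s(|\Theta|\ge\pi/2)\le2e^{-p/8}$. When $|\Theta|<\pi/2$, we have $|f_s|\le2^{-p}$. With reference $O=0$ and energy runs only, both properties thus hold with $\theta=3e^{-p/8}$.

On the other hand, the ansatz states form a curve of length $O(\sqrt p)$, so $\mathcal N(\delta)=O(\sqrt p/\delta)$. Theorem 1 with $\kappa=p/\varepsilon$ has $d=O(1)$ and costs $(p/\varepsilon)^{O(1)}$. ∎
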